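\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\sm}{{\rm sm}}
\newcommand{\st}[1]{\langle #1\rangle}

\begin{document}

\title{An algebraic criterion for path lifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a scheme-theoretic characterization of the morphisms of complex varieties that have the path lifting property in the Euclidean topology. This answers a question of Koll\'ar. It follows that path lifting is invariant under all automorphisms of $\C$, constructible in families and decidable.
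\end{abstract}
\maketitle

Let $f:X\to Y$ be a morphism of separated $\C$-schemes of finite type. It has the {\it path lifting property} if every continuous $\gamma:[0,1]\to Y(\C)$ lifts to $X(\C)$, with any prescribed starting point over $\gamma(0)$.

Koll\'ar asked which morphisms have this property. He proved that lifts exist for a short time iff $f$ is universally open \cite[Thm.~31]{Kol}. They exist on the whole interval if, in addition, $f$ is surjective with connected fibers, or proper and pure dimensional \cite[Thms.~35, 37]{Kol}. He also found proper, universally open morphisms without path lifting \cite[Exmp.~41]{Kol}. These led him to doubt that path lifting has a scheme-theoretic equivalent once the fibers have positive dimension. We show that it has one.
\begin{itemize}
\item An arbitrary morphism has the path lifting property iff it is universally open and certain chains of semistable curves lift (Theorem~\ref{main}).
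\item Hence path lifting is Galois invariant, constructible in families and decidable (Corollary~\ref{main.cor}).
\item If $f$ is flat or $X$ is irreducible, the chains can be replaced by a single curve. In particular, every proper, flat morphism has the path lifting property (Theorem~\ref{flat}).
\end{itemize}
By contrast, the homotopy lifting property is undecidable (Example~\ref{serre}).

There are 2 difficulties. A continuous path can change strata at a Cantor set of times, and a morphism with positive dimensional fibers usually can not be triangulated. After stating the criterion in Section~\ref{sec.1}, we show in Sections~\ref{sec.2}--\ref{sec.4} that every path can be replaced by one that is at least as hard to lift and is built from semialgebraic arcs by boundedly many nested limits. This makes path lifting a first order property. In Section~\ref{sec.5} we transfer it to a field of Puiseux series, where arcs can be traded for algebraic curves. Flat morphisms are treated in Section~\ref{sec.6}.

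Path lifting for finite, open maps is classical \cite{Flo}. For semialgebraic paths and connected fibers see \cite{CP}. Several ideas below are adapted from other settings. Describing infinite concatenations by finitely many recurring types goes back to B\"uchi \cite{Buc}. The induction in Section~\ref{sec.4} is modeled on Glaeser refinement, as used for continuous solutions of linear equations in \cite{FK}. The definability statement in Lemma~\ref{marks} is a simple counterpart of results of Hrushovski and Loeser \cite{HL}.

\section{Chains of curves}\label{sec.1}

Fix a countable, algebraically closed field $k\subset\C$ over which $f$ is defined. Let $K$ be an algebraic closure of $k(\epsilon)$ and $V\subset K$ a valuation ring that dominates $k[\epsilon]_{(\epsilon)}$. Sets of $K$-points carry the valuation topology. The next 2 definitions do not use the embedding $k\subset \C$.

\begin{defn}[Links]\label{link}
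Let $\cC$ be a projective, semistable curve over $V$ with smooth generic fiber. Choose a dense, open $\Gamma\subset\cC_K$ and a connected, constructible subset $E$ of the special fiber. Let $D\subset\Gamma(K)$ be the set of points whose reduction is in $E$.

A {\it link} in a $K$-scheme $W$ consists of such data, 2 points $a,b\in D$ and a morphism $\psi:\Gamma\to W$. It {\it starts} at $\psi(a)$, {\it ends} at $\psi(b)$, and its {\it support} is $\psi(D)$. Links are {\it consecutive} if each starts where the previous one ends.

A {\it lift} of a link in $Y_K$ is a finite sequence of consecutive links in $X\times_Y\Gamma$, with supports over $D$, that starts over $a$ and ends over $b$. We view its endpoints and its support in $X(K)$.
\end{defn}

\begin{defn}[Chains]\label{chain}
A {\it chain of depth $0$} is a finite sequence of consecutive links in $Y_K$. A {\it passage} through $y\in Y(K)$ is a sequence
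$$
w_1,\ w_2,\ w_3,\ \dots\ y\ \dots,\ w'_3,\ w'_2,\ w'_1,
$$
where both halves consist of consecutive chains and every neighborhood of $y$ contains the supports of almost all terms. It goes from the start of $w_1$ to the end of $w'_1$. Its support consists of $y$ and the supports of the terms. A {\it chain of depth $d+1$} is a finite sequence of consecutive links and passages, where the terms of the passages have depth $d$. Thus a chain of depth $d$ also has depth $d+1$.

A {\it lift} of a chain consists of consecutive lifts of its links and passages. A lift of a passage consists of consecutive lifts of its terms, whose supports converge, from both sides, to the same point $x\in X(K)$. We count $x$ as part of its support.
\end{defn}

\begin{thm}\label{main}
Let $f:X\to Y$ be a morphism of separated $\C$-schemes of finite type. The following are equivalent.
\begin{enumerate}
\item $f(\C):X(\C)\to Y(\C)$ has the path lifting property.
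\item $f$ is universally open and every chain lifts, with any starting point.
\item $f$ is universally open and every chain of depth $(\dim Y)^2$ lifts, with any starting point.
\end{enumerate}
\end{thm}

\begin{cor}\label{main.cor}
\begin{enumerate}
\item For every $\alpha\in{\rm Aut}(\C)$, the morphism $f$ has the path lifting property iff its conjugate $f^\alpha$ has it.
\item If $f$ is a morphism of $T$-schemes, with $T$ of finite type over $\C$, then the points $t\in T(\C)$ for which $f_t$ has the path lifting property form a constructible set.
\item There is an algorithm that decides whether a morphism defined over $\bar\Q$ has the path lifting property.
\end{enumerate}
\end{cor}

\begin{exmp}
As in \cite[Exmp.~41.1]{Kol}, glue the blow-up $B_0\A^2$ and $\PP^1\times\A^2$ along their fibers over the origin. The result is proper and universally open over $\A^2$. Set $p_l=(\epsilon^l,0)$ for $l$ even and $p_l=(0,\epsilon^l)$ for $l$ odd. The links $s\mapsto(1-s)p_l+sp_{l+1}$, $s\in V$, avoid the origin and converge to it. A lift that starts on $B_0\A^2$ stays there, and its points over the $p_l$ have 2 cluster points. So the failure of path lifting is detected in depth 1.
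\end{exmp}

\section{Lifting near a point}\label{sec.2}

In this section we identify $X,Y$ with their complex points and use the Euclidean topology. Set $r:=\dim Y$. For $U\subset X$ and $S\subset Y$ write $U_S:=U\cap f^{-1}(S)$. For triangulation, Hardt triviality, curve selection and the Tarski--Seidenberg principle see \cite{BCR}.

\begin{say}[Layers and strata]\label{strata}
The {\it layer} $X^{(n)}$ is the locally closed set of points where the fiber has local dimension $n$. Let $X^\sm$ be the constructible set of points where the reduced fiber is smooth. There are Zariski closed subsets
$$
Y=Y_r\supset\cdots\supset Y_0\supset Y_{-1}=\emptyset,\qquad \dim Y_m\le m,
$$
such that each {\it stratum} $Y_m\setminus Y_{m-1}$ is covered by finitely many open sets over which the pair $(X,X^\sm)$ is semialgebraically trivial. Indeed, compactify $f$ and take a Whitney stratification compatible with $X$ and $X^\sm$. Its strata are submersive over a dense, Zariski open subset of the base \cite{Ver}. There we get triviality from the semialgebraic form of Thom's first isotopy lemma \cite{CS}, and we repeat this over the complement. We fix such a stratification.

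A time $s$ is {\it regular} for a path $\gamma$ if $\gamma$ stays in one stratum near $s$. Regular times are open and dense. By inserting a fast vertical path in a local product structure, we get the following.

\smallskip
(\ref{strata}.1) Let $s$ be regular and $\lambda$ a lift of $\gamma$ in an open set $\Omega\subset X$. By changing $\lambda$ near $s$, inside $\Omega$, we can move $\lambda(s)$ to any point in the same connected component of $\Omega_{\gamma(s)}$.
\end{say}

The next lemma is a variant of \cite[18.2--3]{Kol}.

\begin{lem}\label{chart}
Let $f$ be universally open and $x\in X^{(n)}$. Let $\xi$ be a morphism to $\A^n$, defined near $x$, such that $\phi:=(f,\xi):X^{(n)}\dashrightarrow Y\times\A^n$ is quasi-finite at $x$. Then $x$ has arbitrarily small open neighborhoods $O\subset X^{(n)}$ such that $\phi:O\to N\times\Delta$ is proper, open, has finite fibers and has the path lifting property. Here $N$ is a neighborhood of $f(x)$ and $\Delta$ is a ball.
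\end{lem}

We call such an $O$ a {\it chart}.

\medskip
Proof. Quasi-finiteness gives neighborhoods where $\phi$ is proper with finite fibers. By curve selection, it is enough to check openness after base change to a smooth curve $T\to Y$. Every irreducible component of $X\times_YT$ dominates $T$. So a point $x'$ of the layer lies on a component $Z$ of dimension $n+1$, and $Z$ is contained in the layer near $x'$. The map $Z\to T\times\A^n$ is quasi-finite at $x'$ and its target is smooth of dimension $n+1$, so it is open at $x'$. Finally, a proper, open map with finite fibers between locally compact metric spaces has the path lifting property \cite{Flo}. \qed

\medskip
The point of the following lemma is that $N$ does not depend on the starting point.

\begin{lem}\label{uniform}
Let $f$ be universally open, $S$ a stratum, $x\in X_S$ and $\Omega$ a neighborhood of $x$. There are neighborhoods $\Omega'$ of $x$ and $N$ of $y:=f(x)$ such that every path in $N$ that starts in $S$ has a lift in $\Omega$, with any prescribed starting point in $\Omega'$.
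\end{lem}

Proof. First let $\Omega'\subset X$ be any open set, $\gamma$ a path, $y_1:=\gamma(0)$ and $x_1\in\Omega'_{y_1}$. Call $z\in\Omega'_{y_1}\cap X^\sm$ {\it accessible} if, for every neighborhood $O$ of $z$ in its layer, there are arbitrarily small $\tau>0$ such that $\gamma|_{[0,\tau]}$ has a lift in $\Omega'$ from $x_1$ to a point of $O$. We claim that the accessible points form a nonempty union of connected components of $\Omega'_{y_1}\cap X^\sm$.

Take a chart at $x_1$ inside $\Omega'$ and a general $\xi'\in\Delta$, so that $\phi^{-1}(y_1,\xi')\subset X^\sm$. Lift a path in $N\times\Delta$ whose first coordinate is $\gamma|_{[0,\tau]}$ and whose second coordinate goes from $\xi(x_1)$ to $\xi'$. As $\tau\to0$, the endpoints have a cluster point in $\phi^{-1}(y_1,\xi')$. It is accessible. Next, every point of $\Omega'_{y_1}\cap X^\sm$ has a chart $O\subset\Omega'$ such that $O_{y_1}\subset X^\sm$ and $\phi$ is injective on $O_{y_1}$. If one point of $O_{y_1}$ is accessible, then prolonging the lifts in the same way shows that all of them are. This proves the claim.

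Now choose $\Omega'\subset\Omega$ such that $\Omega'_S$ is a semialgebraic product set in a trivialization of $(X,X^\sm)$ near $y$. Pick a point $z_i$ in each of the finitely many components of $\Omega'_y\cap X^\sm$, and charts $O_i\to N_i\times\Delta_i$ at $z_i$ inside $\Omega$. Let $N\subset\cap_iN_i$ be so small that, for $y_1\in N\cap S$, the point $z_i(y_1)$ given by the trivialization lies in $O_i$. By the claim, some $z_i(y_1)$ is accessible. So an initial piece of $\gamma$ has a lift ending in $O_i$, and the rest of $\gamma$ lifts in $O_i$. \qed

\section{Real chains}\label{sec.3}

In this section $R$ is either $\R$ or a countable real closed field, and $f$ and the stratification are defined over $R(i)$. We identify $X,Y$ with their $R(i)$-points, viewed as semialgebraic sets. Their topology has a countable basis. {\it Component} means semialgebraic path component.

A {\it real link} is a semialgebraic path contained in one stratum. Its lifts are its semialgebraic lifts. {\it Real chains} and their lifts are built from real links as in Definition~\ref{chain}. Note that (\ref{strata}.1) applies at both ends of a real chain.

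\begin{say}[States and types]\label{types}
A {\it region} $U$ is the disjoint union of finitely many open, semialgebraic subsets of $X$. (The subsets may overlap in $X$.) A {\it lift in $U$} is a lift with support in one of the summands. A {\it state} is a pair $(p,A)$, where $p\in Y$ and $A$ is a union of components of $U_p$. For an open, semialgebraic $N\subset Y$ we write
$$
(p,A)\to_d(p',A')\quad\mbox{in } N
$$
if there is a real chain of depth $d$ from $p$ to $p'$, with support in $N$, such that each of its lifts in $U$ that starts in $A$ ends in $A'$. This relation is transitive. Reversing the chain shows that it is equivalent to $(p',A'^c)\to_d(p,A^c)$, where $c$ denotes the complement.

Choose a triangulation of $Y$, compatible with the strata, such that $U$ is trivial over each open simplex. We call the open simplices {\it cells}. Every $y\in Y$ has a basis of {\it convex} neighborhoods. These meet only cells whose closure contains $y$, and meet each of them in a convex set.

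A {\it type} is a pair $\kappa=(\sigma,A)$, where $\sigma$ is a cell and $A$ is a union of components of $U_\sigma$. Set $\kappa^c:=(\sigma,A^c)$. There are finitely many types, and every state has a type. A {\it $\kappa$-loop} is a real chain with both ends in $\sigma$ such that each lift in $U$ that starts in $A$ ends in $A$. Every real link in $\sigma$ is a $\kappa$-loop.
\end{say}

\begin{lem}\label{glue}
Let $w_1,w_2,\dots$ be consecutive real chains, or consecutive pieces of a path over $\R$ cut at regular times, whose supports converge to $y$. Let $(p_l,A_l)$ be a state at the start of $w_l$, and $x\in U_y$. Assume that for every neighborhood $\Omega\subset U$ of $x$ there is an $l$ such that each finite concatenation $w_l\cdots w_{l'}$ has a lift in $\Omega$ starting in $A_l$.

Then, for some $l$, the sequence $w_l,w_{l+1},\dots$ has a lift in $U$ that starts in $A_l$ and converges to $x$.
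\end{lem}

Proof. Let $\Omega_1\supset\Omega_2\supset\cdots$ be a basis of open, semialgebraic neighborhoods of $x$ in $U$. The number of components of the fibers of $\Omega_n$ is bounded by some $c_n$. By (\ref{strata}.1), 2 lifts in $\Omega_n$ can be spliced inside $\Omega_n$ if they pass through the same component over some $p_l$. So K\"onig's lemma gives an infinite lift $\lambda_n$ in $\Omega_n$ that starts in some $A_l$.

Fix a nonprincipal ultrafilter on the indices $l$. For $a,b\ge n$ write $a\equiv_nb$ if $\lambda_a$ and $\lambda_b$ pass through the same component of $(\Omega_n)_{p_l}$ for a set of $l$ in the ultrafilter. This equivalence relation has at most $c_n$ classes. Choose infinite sets $I_1\supset I_2\supset\cdots$ such that $I_n$ lies in one class of $\equiv_n$, and pick $a_n\in I_n$. Start along $\lambda_{a_1}$ and, at later and later points $p_l$, switch from $\lambda_{a_n}$ to $\lambda_{a_{n+1}}$ inside $\Omega_n$. The resulting lift converges to $x$. \qed

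\medskip
The following set consists of the limit points that small $\kappa$-loops can not rule out.

\begin{defn}\label{L}
Let $\kappa=(\sigma,A)$ be a type and $y\in\bar\sigma$. Let $L_d(y,\kappa)$ be the set of $x\in U_y$ with the following property. For every neighborhood $\Omega\subset U$ of $x$ there is a neighborhood $N$ of $y$ such that every $\kappa$-loop of depth $d$ in $N$ has a lift in $\Omega$ starting in $A$. For $y\notin\bar\sigma$ set $L_d(y,\kappa):=\emptyset$.
\end{defn}

\begin{lem}\label{cross}
Let $N$ be a convex neighborhood of $y$ and $(p,A)$, $(p',A')$ states over $N$, of types $\kappa$, $\kappa'$. Assume that
$$
L_d(y,\kappa)\cap L_d(y,\kappa'^c)=\emptyset.
\eqno{(\ref{cross}.1)}
$$
Then $(p,A)\to_{d+1}(p',A')$ in $N$. This is realized by a passage whose lifts starting in $A$ all go through $L_d(y,\kappa)$.
\end{lem}

Proof. Fix a countable basis of $U$. Call a basic open set $\Omega$ {\it bad} if every neighborhood of $y$ contains a $\kappa$-loop of depth $d$ that has no lift in $\Omega$ starting in $A$. Every point of $U_y\setminus L_d(y,\kappa)$ lies in a bad set.

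Choose a sequence of $\kappa$-loops of depth $d$ in $N$, converging to $y$, that contains infinitely many such loops for each bad $\Omega$. Join $p$ and these loops by segments in the cell. A lift that starts in $A$ is in $A$ at the start of every loop, so it can not remain in a bad set. Hence its limit, if it exists in $U$, is in $L_d(y,\kappa)$.

This is the first half of the passage. For the second half, do the same with $(p',A'^c)$ and reverse the direction. A lift from $A$ to $A'^c$ would go through both sets in (\ref{cross}.1). \qed

\begin{prop}\label{first.order}
The relation $(p,A)\to_d(p',A')$ in $N$ is expressed by a first order formula in the language of ordered fields. Its variables are $p,p'$, points representing the components in $A,A'$, and the coefficients of the polynomials defining $f$, the strata, $U$ and $N$. The formula can be computed from $d$ and the number and degrees of these polynomials. It does not depend on $R$.
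\end{prop}

Proof. Take the triangulation compatible with $N$. Then the relation depends only on the types of the 2 states. Triangulations and trivializations can be chosen with computably bounded complexity, over every real closed field. So we may quantify over them, and the number of types is bounded. In particular, transitive closures of relations between types are first order. We use induction on $d$.

Let $\sigma$ and $y\in\bar\sigma$ be in the same stratum. By local triviality of $X$ and local connectedness of $\sigma$ at $y$, each component $C$ of $U_y$ is adjacent to exactly one component $C_\sigma$ of $U_\sigma$. We get the following.

\smallskip
(\ref{first.order}.1) A real link that starts at $y$ and then runs in $\sigma$ has a lift from $C$ to $C_\sigma$, and to no other component.

\smallskip
\noindent Every real link is a finite concatenation of such links and their reverses. This settles $d=0$.

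Assume the claim for $d$. Then $x\in L_d(y,\kappa)$ is a first order condition. Indeed, the existence of a $\kappa$-loop from $p$ to $p'$ without a lift in $\Omega$ starting in $A$ is the relation
$$
\bigl(p,\ A_p\amalg(A_p\cap\Omega)\bigr)\to_d\bigl(p',\ A_{p'}\amalg\emptyset\bigr)
$$
for the region $U\amalg\Omega$. We claim that $\to_{d+1}$ is the transitive relation generated by $\to_d$ and by the pairs $(\kappa,\kappa')$ that satisfy (\ref{cross}.1) for some $y\in N$ in the closure of both cells. One inclusion is Lemma~\ref{cross}.

For the other, take a passage through $y$ with terms of depth $d$, and a state $(p,A)$ at its start. At each junction of 2 terms, the points that can be reached from $A$ form a state. Let $A_y\subset U_y$ be the set of limit points that can be reached. Some type $\kappa$ occurs infinitely often in the first half, and some type $\kappa'$ in the second half. After dropping finitely many terms and grouping the others, the first half consists of $\kappa$-loops and the reversed second half of $\kappa'^c$-loops. By Lemma~\ref{glue}, $L_d(y,\kappa)$ is contained in $A_y$, and $L_d(y,\kappa'^c)$ is disjoint from $A_y$. So (\ref{cross}.1) holds. The dropped terms are accounted for by $\to_d$. \qed

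\section{Replacing paths by real chains}\label{sec.4}

In this section $R=\R$ and $f$ is universally open. Let $\gamma$ be a path in $Y$ and $U$ a region. A family of subsets $A(t)\subset U_{\gamma(t)}$ is {\it invariant} if
\begin{itemize}
\item $A(s)$ is a union of components for every regular $s$, and
\item every lift of $\gamma|_{[t,t']}$ in $U$ that starts in $A(t)$ ends in $A(t')$.
\end{itemize}
For regular $s$ we write $\st s$ for the state $(\gamma(s),A(s))$. By (\ref{strata}.1), the points that can be reached from a given initial state form an invariant family. The complements of an invariant family are invariant for the reversed path.

\begin{prop}\label{tame}
Let $\gamma$ be a continuous path in an open, semialgebraic set $N\subset Y$, for which $0$ and $1$ are regular. Let $A(t)$ be an invariant family. Then $\st0\to_{r^2}\st1$ in $N$.
\end{prop}

Proof. We show by descending induction on $m$ that depth $r^2-m^2$ is enough for paths that avoid $Y_{m-1}$, for every region. We may prolong $\gamma$ so that it is constant near its endpoints. The problem is then local, in the following sense.

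\medskip
(\ref{tame}.1) Suppose that, for every $0<t<1$, we have $\st s\to_d\st{s'}$ in $N$ for all regular $s<t<s'$ close enough to $t$. Then $\st0\to_d\st1$ in $N$. Indeed, by compactness $[0,1]$ can be subdivided into finitely many such intervals $[s,s']$ and 2 end intervals on which $\gamma$ is constant. We can arrange that any given $0<b<1$ is one of the times $t$ used.

\medskip
Let $m=r$, so $\gamma$ lies in one stratum. Set $y:=\gamma(t)$ and replace $\gamma|_{[s,s']}$ by the segments from $\gamma(s)$ to $y$ and from $y$ to $\gamma(s')$. Let $\sigma,\sigma'$ be the cells of $\gamma(s),\gamma(s')$. By (\ref{first.order}.1), a lift of these segments goes from $C_\sigma$ to $C_{\sigma'}$ for some component $C$ of $U_y$. Fix a local section of $U$ through each $C$. For $s,s'$ near $t$, it gives a lift of $\gamma|_{[s,s']}$ from $C_\sigma$ to $C_{\sigma'}$. Hence $\st s\to_0\st{s'}$.

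Now let $m<r$ and $S:=Y_m\setminus Y_{m-1}$. Fix $U$ and its cells, and set $d_j:=r^2-(m+1)^2+j$. By Proposition~\ref{first.order}, the sets $L_{d_j}(y,\kappa)$ form semialgebraic families. So Hardt triviality gives closed, semialgebraic subsets of $S$,
$$
S=P_0\supset P_1\supset\cdots\supset P_{2m+1}=\emptyset,\qquad\dim_\R P_j\le 2m-j,
$$
such that $y\mapsto L_{d_j}(y,\kappa)$ is lower semicontinuous on $P_j\setminus P_{j+1}$ for every type $\kappa$. Since $d_{2m+1}=r^2-m^2$, it is enough to prove the following.

\medskip
{\it Claim \ref{tame}.2.} If $\gamma$ avoids $Y_{m-1}\cup P_j$, then $\st0\to_{d_j}\st1$ in any $N$ that contains $\gamma$. Moreover, given $0<b<1$ with $\gamma(b)\in S$, the chain can be chosen such that each of its lifts in $U$ starting in $A(0)$ meets $A(b)$.

\medskip
For $j=0$ this is the inductive assumption on $m$. Assume it for $j$, and let $\gamma$ avoid $Y_{m-1}\cup P_{j+1}$. Write $L$ for $L_{d_j}$. We need 3 steps.

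\medskip
(\ref{tame}.3) Let $\gamma(b)\in S$ and $x\in U_{\gamma(b)}$. Suppose that for every neighborhood $\Omega$ of $x$ there are $b'<b$, arbitrarily close to $b$, with $\gamma(b')\in S$ and $A(b')\cap\Omega\ne\emptyset$. Then $x\in A(b)$.

\smallskip
Indeed, by Lemma~\ref{uniform}, for every $\Omega$ some $\gamma|_{[b',b]}$ has a lift in $\Omega$ that starts in $A(b')$. Cut $\gamma$ at regular times increasing to $b$ and apply Lemma~\ref{glue}.

\medskip
(\ref{tame}.4) Let $\gamma(b)\in S$, and suppose that $\gamma$ avoids $P_j$ on some $[s,b)$. Let $s_l\uparrow b$ be regular times such that every $\st{s_l}$ has type $\kappa$. Then $L(\gamma(b),\kappa)\subset A(b)$.

\smallskip
To see this, take $x\in L(\gamma(b),\kappa)$, an open, semialgebraic neighborhood $\Omega\subset U$ of $x$, and a neighborhood $N'$ of $\gamma(b)$ as in Definition~\ref{L}. For large $l<l'$ the path $\gamma|_{[s_l,s_{l'}]}$ lies in $N'$.

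Suppose first that $\gamma$ meets $S$ at times $b'<b$ arbitrarily close to $b$. Choose $s_l<b'<s_{l'}$. Claim~\ref{tame}.2 for $j$ gives a $\kappa$-loop of depth $d_j$ in $N'$, all of whose lifts starting in $A(s_l)$ meet $A(b')$. One of these lifts is in $\Omega$. So $A(b')\cap\Omega\neq\emptyset$ and (\ref{tame}.3) applies.

Otherwise $\gamma|_{[s_l,s_{l'}]}$ avoids $Y_m$ for large $l$. It then has a lift in $\Omega$ starting in $A(s_l)$. If not, the inductive assumption on $m$, applied to the region $U\amalg\Omega$, would give a $\kappa$-loop of depth $d_0$ in $N'$ without such a lift. Thus $x\in A(b)$ by Lemma~\ref{glue}.

\medskip
(\ref{tame}.5) Let $y:=\gamma(t)\in P_j$, and let $N'\subset N$ be a convex neighborhood of $y$. For every regular $s<t$ close to $t$ there is a state $(p,A)$ over $N'$, of some type $\kappa$, such that
$$
\st s\to_{d_j}(p,A)\ \mbox{ in } N\quad\mbox{and}\quad L(y,\kappa)\subset A(t).
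$$

If $\gamma(s)\in S$, take $(p,A):=\st s$ and set $b(s):=s$. Otherwise let $b(s)\in(s,t]$ be the first time after $s$ when $\gamma$ meets $P_j$. Some type occurs at a sequence of regular times $s<s_l\uparrow b(s)$. Take $(p,A):=\st{s_1}$. In both cases the first assertion follows from Claim~\ref{tame}.2 for $j$. Let $\kappa(s)$ be the type of the chosen state.

If the second assertion fails, then there are a type $\kappa$, a point $x\in L(y,\kappa)\setminus A(t)$ and a sequence of times $s\uparrow t$ with $\kappa(s)=\kappa$. Let $\Omega$ be a neighborhood of $x$. We show that $A(b(s))$ meets $\Omega$ for all late $s$ in the sequence. If $\gamma(s)\in S$, this holds since the constant link at $\gamma(s)$ is a $\kappa$-loop. Otherwise $\gamma(b(s))\in P_j\setminus P_{j+1}$, so $L(\gamma(b(s)),\kappa)$ meets $\Omega$ by lower semicontinuity, and we use (\ref{tame}.4). Also $b(s)<t$, since otherwise $x\in A(t)$ by (\ref{tame}.4). Now (\ref{tame}.3) gives $x\in A(t)$, a contradiction.

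\medskip
We can now prove Claim~\ref{tame}.2 for $j+1$, using (\ref{tame}.1). If $\gamma(t)\notin P_j$, apply the claim for $j$ near $t$. If $y=\gamma(t)\in P_j$, apply (\ref{tame}.5) to $\gamma$, and also to the reversed path with the complementary family. We get states over $N'$, of types $\kappa,\kappa'$, such that
$$
\st s\to_{d_j}(p,A),\quad (p',A')\to_{d_j}\st{s'},\quad L(y,\kappa)\subset A(t),\quad L(y,\kappa'^c)\subset A(t)^c.
$$
By Lemma~\ref{cross}, $\st s\to_{d_{j+1}}\st{s'}$ in $N$, by a chain whose lifts starting in $A(s)$ all meet $A(t)$. Using $b$ as one of the times $t$ gives the second part of the claim. \qed

\begin{cor}\label{real.crit}
Let $f$ be universally open. If $f$ has the path lifting property, then every real chain over $\R$ lifts, with any starting point. Conversely, if this holds for real chains of depth $r^2$, then $f$ has the path lifting property.
\end{cor}

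Proof. A real chain can be parametrized as a continuous path. Given a continuous lift, approximate it on each of the countably many links by a semialgebraic lift with the same endpoints, with errors tending to 0. This is possible by local triviality, and the result is a lift of the chain.

Conversely, take a path $\gamma$ and a starting point. We may assume that $\gamma$ is constant near 1. By Lemma~\ref{chart} we can lift it up to some regular time, so we may assume that $0$ is regular too. Let $U=X$, and let $A(t)$ be the set of points reached from the component of the starting point. The chain given by Proposition~\ref{tame} has a lift starting in $A(0)$, so $A(1)\ne\emptyset$. By (\ref{strata}.1), $\gamma$ lifts with the given starting point. \qed

\section{From real chains to chains of curves}\label{sec.5}

\begin{say}[Real closed valued fields]\label{rcvf}
Let $R$ be a real closed field with a convex valuation ring $V_R\ne R$. Set $K:=R(i)$ and $V:=V_R[i]$. Links make sense over any such $(K,V)$. {\it Definable} means definable, with parameters, in the valued field $(K,V)$. By quantifier elimination \cite{Rob}, the definable subsets of an affine variety are the Boolean combinations of sets $v(g)\ge v(h)$, where $g,h$ are regular functions.

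\smallskip
(\ref{rcvf}.1) A semialgebraic subset of $R$ that is contained in $V_R$ has an upper bound in $V_R$. So if a semialgebraic set is covered by the members $O_\rho$, $\rho\in V_R$, of an increasing semialgebraic family, then it is contained in one of them.

\smallskip
(\ref{rcvf}.2) The reduction of a semialgebraic path in $\PP^n(K)$ is closed and semialgebraic \cite{Bro}. It is also semialgebraically connected. Otherwise disjoint neighborhoods of its components, extended to $R$ by a section of the residue map, would disconnect the path.
\end{say}

\begin{lem}\label{connect}
Let $W$ be a $K$-scheme of finite type and $\Theta\subset W(K)$ a definable set. Then 2 points are joined by a semialgebraic path in $\Theta$ iff they are joined by finitely many consecutive links with supports in $\Theta$.
\end{lem}

Proof. A semialgebraic path can be cut into pieces that are constant or come from an injective path in a smooth curve $\Gamma\to W$. Outside a finite set, the preimage of $\Theta$ in $\Gamma$ is a Boolean combination of conditions $g\in V$, for finitely many rational functions $g$. Every projective, flat $V$-model of a smooth curve is dominated by a projective, semistable one \cite[Thms.~1.1, 1.5]{Tem}. So there is a semistable model $\cC$ on which each $g$ extends to a morphism to $\PP^1_V$. Outside a finite set, the preimage of $\Theta$ then consists of the points that reduce into a constructible set $E'$. Residue classes are open, so the whole path reduces into $E'$. By (\ref{rcvf}.2) it reduces into one connected component $E$ of $E'$. Remove from $\Gamma$ the finitely many points that reduce into $E$ but do not map to $\Theta$. We get the required link.

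For the converse we show that the set $D$ of Definition~\ref{link} is semialgebraically path connected. Removing finitely many points does not affect this, so assume that $\Gamma=\cC_K$. Given a closed point $e\in E$, choose a finite morphism $h:\cC\to\PP^1_V$ that is unramified on each branch of the special fiber at $e$. Semialgebraic paths lift along $h$, with any starting point. By (\ref{rcvf}.2), a lift of a path in one residue class stays in one residue class. The class of $e$ covers an open disc, with degree 1 if $e$ is smooth, and with degree 2 and a ramification point if $e$ is a node. So it is path connected.

Next let $\delta$ be a semialgebraic path in $E$ from $e'$ to $e$, such that $h\circ\delta$ is injective and $h$ is \'etale along $\delta$, except possibly at $e$. Using a section of the residue map, view $h\circ\delta$ as a path in $\PP^1(K)$. By (\ref{rcvf}.2), its lift starting in the class of $e'$ has reduction $\delta$, and so ends in the class of $e$. Since $E$ is connected, any 2 of its points are joined by finitely many such paths and their reverses. \qed

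\medskip
From now on $f$ is universally open, and $f$ and the stratification are defined over $K$. Cover $X$ by finitely many affine open sets $X_0\subset\A^n$. A {\it ball} is a set
$$
X_0(K)\cap(c+\mu V^n),\qquad c\in K^n,\ \mu\in K^*.
$$
Balls form a basis of the topology. A {\it valuative region} $U$ is a finite disjoint union of balls and copies of $X(K)$. It is the union of an increasing semialgebraic family of regions $U^\rho$, $\rho\in V_R$; for a ball take $|x-c|<\rho|\mu|$. For $z,z'\in U$ write $z\sim z'$ if they are joined by a semialgebraic path in a fiber of $U$.

\begin{lem}\label{marks}
\begin{enumerate}
\item The relation $\sim$ is definable, and the number of its classes in a fiber is bounded.
\item For every smooth curve $\Gamma\to Y$ there are a finite cover by a smooth curve $\Gamma'$ and finitely many rational $Y$-maps $u_i:\Gamma'\dashrightarrow X$, each assigned to a summand of $U$, with the following property. For every $y\in\Gamma'(K)$, each class in the fiber $U_y$ contains $u_i(y)$ for some $u_i$ that is defined at $y$.
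\end{enumerate}
\end{lem}

Proof. By (\ref{rcvf}.1), $z\sim z'$ iff they are in the same component of a fiber of $U^\rho$ for some $\rho\in V_R$. This bounds the number of classes. It also shows that $\sim$ is given by one formula of ordered valued fields, in all real closed valued extensions of $R$. By Lemma~\ref{connect}, in each such extension $z\sim z'$ iff they are joined by links in a fiber of $U$. Spreading out shows that each link belongs to a family of links that is definable without parameters. So $\sim$ is also a disjunction of formulas of valued fields, one for each finite sequence of such families. By the compactness theorem finitely many of them suffice. This proves (1).

Given $\Gamma'$ and the $u_i$, call a point of $\Gamma$ {\it good} if (2) holds at all points over it. This is a definable condition, preserved by passing to a larger cover and adding maps. By compactness, it is enough to show that each point $y$ of $\Gamma$, over any algebraically closed valued extension of $K$, is good for some choice.

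If $y\notin\Gamma(K)$, then the algebraic closure of $K(y)=K(\Gamma)$ is an elementary substructure. So the finitely many classes have representatives over a finite extension of $K(\Gamma)$. If $y\in\Gamma(K)$, pick a point in each class. Since $f$ is universally open, each of these lies on a curve in $X\times_Y\Gamma$ that dominates $\Gamma$. In both cases take a Galois cover $\Gamma'$ over which these become rational sections, and take all their conjugates. \qed

\medskip
Let $w,w^*$ be chains or real chains with the same endpoints. We say that $w^*$ is {\it harder} than $w$ in $U$ if, whenever $w^*$ has a lift in $U$ from $z$ to $z'$, so does $w$.

\begin{lem}\label{one.link}
Let $\gamma$ be a real link, $B\subset Y(K)$ a definable set containing it, and $U$ a valuative region. There is a chain of depth $0$, with support in $B$, that is harder than $\gamma$ in $U$.
\end{lem}

Proof. We may subdivide $\gamma$. Constant pieces are handled by constant links. So we may assume that $\gamma$ comes from a path, also denoted by $\gamma$, in a smooth curve $\Gamma$ that maps to one stratum and carries maps $u_i$ as in Lemma~\ref{marks}. Define the {\it pattern} of $y\in\Gamma(K)$ as
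$$
\pi(y):=\{(i,j): u_i(y),u_j(y)\mbox{ are defined, lie in $U$, and }u_i(y)\sim u_j(y)\}.
$$
There are finitely many patterns, and each occurs on a definable set. For a rational function $g$, the function $|g\circ\gamma|$ is piecewise monotone. So $[0,1]$ is a finite union of convex sets on which the pattern is constant. After subdividing, we may assume that $[0,1]=I\amalg I'$, where $I\ni0$ and $I'\ni 1$ are convex and have constant patterns $\pi$ and $\pi'$.

Let $O_i^\rho\subset X\times_Y\Gamma$ be the set of $(z,y)$ such that $z$ and $u_i(y)$ are in the same component of $U^\rho_y$. It is semialgebraic, increasing in $\rho$, and open by local triviality. If $\pi$ and $\pi'$ were incomparable, then each of $I,I'$ would be the set where $(i,j)\in\pi(\gamma(\tau))$ for a suitable pair $(i,j)$. Each would thus be the union of an increasing semialgebraic family of open sets, and (\ref{rcvf}.1) would disconnect $[0,1]$. So, reversing $\gamma$ if necessary, $\pi\subset\pi'$.

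Let $\Theta\subset\Gamma(K)$ be the set of points over $B$ with pattern $\pi$ or $\pi'$. By Lemma~\ref{connect}, $\gamma(0)$ and $\gamma(1)$ are joined by links in $\Theta$. These give our chain. A lift of it in $U$, from $z$ to $z'$, yields a semialgebraic path in $U\times_Y\Theta$. By (\ref{rcvf}.1), this path is covered by the $O_i^\rho$ for a single $\rho\in V_R$. Over $\Theta$, the sets $O_i^\rho$ and $O_j^\rho$ meet only if $(i,j)\in\pi'$, and $\pi'$ is transitive. Hence
$$
z\sim u_i(\gamma(0))\quad\mbox{and}\quad z'\sim u_j(\gamma(1)),\qquad\mbox{with }(i,i)\in\pi,\ (i,j)\in\pi'.
$$
Since $(i,i)$ is in both patterns, $u_i\circ\gamma$ is a lift of $\gamma$ in $U$. It joins the class of $z$ to the class of $z'$, and we conclude by (\ref{strata}.1). \qed

\begin{prop}\label{compare}
Assume that $R$ is countable. Let $U$ be a valuative region and $B\subset Y(K)$ an open, definable set.
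\begin{enumerate}
\item For every real chain of depth $d$ in $B$, there is a chain of depth $d$ in $B$ that is harder in $U$.
\item For every chain of depth $d$ in $B$, there is a real chain of depth $d+1$ in $B$ that is harder in $U$.
\end{enumerate}
\end{prop}

Proof. For links, (1) is Lemma~\ref{one.link}. For (2), take a link as in Definition~\ref{link} and a semialgebraic path from $a$ to $b$ in $D$. Its image changes strata only finitely many times. Cutting it into real links that converge to these times gives a real chain of depth 1. (At the 2 ends we add constant links.) Since $U\times_YD$ is locally path connected, a lift of this real chain in $U$ has its endpoints joined by a semialgebraic path in $U\times_YD$. By Lemma~\ref{connect} they are joined by a lift of the link.

Passages are treated by induction, in the same way for (1) and (2). Let $\Omega_1,\Omega_2,\dots$ be a list of all balls. Given a passage through $y$, choose open, definable sets $B_l\subset B$ that contain the supports of $w_l,w'_l$ and converge to $y$. Replace $w_l$ and $w'_l$ by chains of the other kind in $B_l$ that are harder in $U\amalg\Omega_1\amalg\cdots\amalg\Omega_l$. We get a new passage through $y$.

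Suppose that it has a lift in $U$ through $x$. For large $l$, the lifts of the $l$th terms lie in a ball $\Omega_{n(l)}\subset U$ with $n(l)\le l$, and these balls can be chosen to shrink to $x$. Replace these lifts by lifts of $w_l,w'_l$ in $\Omega_{n(l)}$ with the same endpoints. For the remaining $l$ do the same in $U$. This is a lift of the original passage. \qed

\begin{say}[Proof of Theorem~\ref{main} and of Corollary~\ref{main.cor}.1]
Path lifting implies universal openness \cite[Thm.~31]{Kol}, so assume that $f$ is universally open.

Suppose first that $k$ is stable under complex conjugation. Then $k_0:=k\cap\R$ is real closed and $k=k_0(i)$. By Tarski--Seidenberg, the stratification in (\ref{strata}) can be chosen over $k$, with trivializations over $k_0$. Let $R$ be the field of algebraic Puiseux series in $\epsilon$ over $k_0$. It is countable, and we can identify the valued field $K$ of Section~\ref{sec.1} with $R(i)$.

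Let ${\rm C}_d$ (resp.\ ${\rm RC}_d$) be the assertion that every chain (resp.\ real chain) of depth $d$ lifts, with any starting point. Thus ${\rm RC}_d$ says that, for $U=X$, the relation $(p,A)\to_d(p',\emptyset)$ forces $A=\emptyset$. By Proposition~\ref{first.order}, it holds over $\R$ iff it holds over $R$. Proposition~\ref{compare}, with $U=X(K)$, gives that
$$
{\rm RC}_{d+1}\Rightarrow{\rm C}_d\Rightarrow{\rm RC}_d.
$$
Together with Corollary~\ref{real.crit}, this proves the theorem for such $k$.

Given $\alpha\in{\rm Aut}(\C)$, choose $k$ stable under complex conjugation and $\alpha^{\pm1}$. Then $\alpha$ acts on $(K,V)$ through the coefficients, and carries chains and lifts for $f$ to those for $f^\alpha$. This proves Corollary~\ref{main.cor}.1.

Finally, for arbitrary $k$, choose an $\alpha$ that maps a transcendence basis of $k$ into $\R$. Then $\alpha(k)$ is stable under complex conjugation. The theorem for $(f^\alpha,\alpha(k))$ and Corollary~\ref{main.cor}.1 imply the theorem for $(f,k)$. \qed
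\end{say}

\begin{say}[Proof of Corollary~\ref{main.cor}.2--3]
Universal openness is equivalent to Euclidean openness \cite[Thm.~31]{Kol}, which is first order. So, once a stratification as in (\ref{strata}) is given, Proposition~\ref{first.order} and Corollary~\ref{real.crit} express path lifting by a computable first order sentence. Over $\bar\Q$, a stratification and its trivializations can be found by exhaustive search. Thus (3) follows from Tarski's decision procedure.

For (2), by Noetherian induction it is enough to show that, for irreducible $T$, the answer is constant on a dense, Zariski open subset. After shrinking $T$, a stratification for $f$ restricts to one for each $f_t$. So the set in question is semialgebraic. Let $k$ be a countable, algebraically closed field of definition. The points of $T(\C)$ that are generic over $k$ form one orbit of ${\rm Aut}(\C/k)$. By (1), they all give the same answer. The points that give the other answer thus form a semialgebraic set contained in a countable union of proper subvarieties. By Baire's theorem, each of its finitely many analytic cells lies in one of these. So this set is not Zariski dense. \qed
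\end{say}

\section{Flat morphisms}\label{sec.6}

In the most common cases the criterion is much simpler. The next result extends \cite[Thm.~37]{Kol} to non-proper morphisms and to all flat morphisms.

\begin{thm}\label{flat}
Let $f:X\to Y$ be universally open. Assume that $f$ is flat, or that its fibers have pure dimension $n$, or that $X$ is irreducible. The following are equivalent.
\begin{enumerate}
\item $f$ has the path lifting property.
\item For every smooth, irreducible curve $T\to Y$, the closure in $X\times_YT$ of every connected component of the generic fiber maps onto $T$.
\end{enumerate}
In particular, every proper, flat morphism has the path lifting property.
\end{thm}

Proof. If such a closure misses the fiber over $t_0\in T$, then a short path ending at $t_0$ has no lift that starts on it. So (1) implies (2).

For the converse, let $Z_n$ be the closure of $X^{(n)}$. We first check that its fibers have dimension $\le n$. This is clear in the pure dimensional case. If $X$ is irreducible, then the top layer is closed and has open image by Lemma~\ref{chart}, so it is all of $X$. Let $f$ be flat and $x\in (Z_n)_y$. For a suitable smooth, pointed curve $T\to Y$, the point $x$ lies on an irreducible component $Z\subset X\times_YT$ of relative dimension $n$. At a generic point $\zeta$ of the special fiber of $Z$, the depth of $X\times_YT$ is at most $\dim{\mathcal O}_{Z,\zeta}=1$. By flatness, $\zeta$ is an associated point of $X_y$. There are only finitely many of these, so $\dim(Z_n)_y\le n$.

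Assume (2) and fix $y\in Y$. For each $n$, pick a point on each $n$-dimensional irreducible component of $(Z_n)_y$. Each of these has a relatively compact, open, semialgebraic neighborhood $O\subset Z_n$ with a proper map $\phi=(f,\xi):O\to N\times\Delta$ that has finite fibers, where $\Delta\subset\C^n$. Call an $n$-dimensional irreducible component of a fiber {\it anchored} if it meets one of the sets $O\subset Z_n$ chosen for this $n$. Let $Q\subset X$ be a compact, semialgebraic set containing all the $O$ in its interior. We claim that, for $y'$ near $y$,
\begin{enumerate}
\item[(a)] every connected component of $X_{y'}$ contains an anchored component, and
\item[(b)] every irreducible component of $X_{y'}$ that meets $Q$ is anchored.
\end{enumerate}
Both hold for $y'=y$. By curve selection it is enough to check them along a smooth, pointed curve $T\to Y$. After a finite cover, the irreducible components of the generic fiber are geometrically irreducible. Suppose that a component $Z\subset X\times_YT$, of relative dimension $n$, meets the special fiber. Then it contains an $n$-dimensional component of $(Z_n)_y$, hence one of the chosen points. Since $Z\to T$ is open, its nearby fibers are anchored. Now (a) follows from (2), and (b) from the compactness of $Q$.

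Given $\gamma$ and a starting point, let $c>0$ be the supremum of the times up to which $\gamma$ lifts. Apply the above to $y=\gamma(c)$. Choose a regular $s<c$ and $c':=\min(c+\eta,1)$, with $s$ near $c$ and $\eta>0$ small. By (a) and (\ref{strata}.1), there is a lift on $[0,s]$ that ends in some $O\cap X^{(n)}$. Continue it along $\phi$, keeping $\xi$ constant. By Lemma~\ref{chart} this is possible as long as we are in $X^{(n)}$, and limits exist in $O$ since $\phi$ is proper with finite fibers.

So either we get to time $c'$, or we arrive earlier at a point of $O\cap X^{(n')}$ with $n'>n$. In the latter case continue in $Q\cap X^{(n')}$ up to a regular time, and use (b) to repeat the argument with $n'$. This can happen only finitely many times. Hence $\gamma$ lifts on $[0,c']$, and so $c'=1$. \qed

\medskip
The last example shows that Corollary~\ref{main.cor}.3 does not extend from paths to homotopies.

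\begin{exmp}[Homotopy lifting is undecidable]\label{serre}
Let $\Sigma$ be a nonempty subcomplex of the standard simplex in $\R^n$, and let $X\subset\C^n$ be the union of the coordinate subspaces spanned by its faces. Set $f:=\sum x_i:X\to\C$. Then $f$ is a Serre fibration iff $\Sigma$ is contractible.

Indeed, $X_0$ is a cone. For $t\ne0$, the straight line homotopy from $x$ to
$$
t\cdot(|x_1|,\dots,|x_n|)\big/\textstyle\sum|x_i|
$$
retracts $X_t$ to $t\Sigma$. So $\Sigma$ is contractible if $f$ is a Serre fibration.

Conversely, let $\Sigma$ be contractible. Then all fibers are contractible. The same homotopy shows that their intersections with the sets $\sum|x_i|<\rho$ are empty or contractible. Near a point where $x_i\ne0$, translation in the $i$th coordinate trivializes $f$. So $f$ is open and its fibers are equi-locally contractible. By Michael's theorem \cite[Thm.~1.2]{Mic}, a lift over a closed subset of a cube then extends to the whole cube.

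By a theorem of Novikov, contractibility of finite complexes is undecidable \cite{VKF}. So no algorithm decides whether a morphism defined over $\Q$ is a Serre fibration.
\end{exmp}

\end{document}
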